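\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sL}{\mathsf L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\defn}{\overset{\rm def}{=}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
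\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Rigidity of diagrams for $\GL_3$]{On the mod $p$ Langlands correspondence for $\GL_3$: rigidity of diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L\neq\Q_p$ be a finite unramified extension of $\Q_p$ and $\sigma$ a generic Serre weight of $\GL_3(\cO_L)$ in the lowest alcove. Let $\pi$ be any smooth mod $p$ representation of $\GL_3(L)$ whose $\GL_3(\cO_L)$-socle is $\sigma$ and which has no $\GL_3(\cO_L)$-extensions with other Serre weights. We prove that the Breuil--Pa\v{s}k\=unas diagram of $\pi$ comes from a unique Galois representation. This gives a bijection between the diagrams of such representations and the points of an explicit dense open substack of a component of the Emerton--Gee stack. So the extra parameters found by Breuil and Pa\v{s}k\=unas for $\GL_2(L)$ have no counterpart for $\GL_3(L)$ on this locus. We also show that, for $[L:\Q_p]\geq3$, most of their diagrams with one Serre weight do not extend to $\GL_3(L)$.
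\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an unramified extension $L$ of $\Q_p$ of degree $f$, with residue field $\F_q$. The mod $p$ Langlands correspondence for $\GL_2(\Q_p)$ began with a classification \cite{Br03}, which showed that the group has exactly as many supersingular representations as the Galois side asks for. Breuil and Pa\v{s}k\=unas \cite{BP} discovered that this fails for $\GL_2(L)$ when $f\geq2$. To a generic Galois representation $\brho$ they attach a family of \emph{diagrams}, depending on many more parameters than $\brho$ does. Every member of the family occurs in an admissible representation with the expected Serre weights.

Since then, the correspondence has mostly been studied through the representations $\pi(\brho)$ which occur in mod $p$ cohomology. Under various hypotheses, the following is known.
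\begin{enumerate}
\item[(i)] For $\GL_2(L)$, cohomology selects one diagram in the family. Its parameters are computed from $\brho$ in \cite{BD}, \cite{DL}.
\item[(ii)] For $\GL_2(L)$, the representation $\pi(\brho)$ has Gelfand--Kirillov dimension $f$, see \cite{BHHMS}, \cite{HW}. For nonsplit $\brho$ it is generated by its diagram \cite{HW}.
\item[(iii)] For $\GL_n(L)$, a generic Fontaine--Laffaille $\brho$ can be recovered from $\pi(\brho)$, see \cite{HLM}, \cite{En}, \cite{PQ}, \cite{LLMPQ}.
\end{enumerate}
All these results start from a representation of global origin. They do not say whether the $p$-adic group itself knows which values of the parameters come from Galois representations. For $\GL_2(L)$ the Serre weights do not decide this, and the results of \cite{FLLMR}, \cite{LS} might suggest that higher rank is worse. We show that, for diagrams with one Serre weight, the opposite is true.

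Let $G=\GL_3(L)$, $K=\GL_3(\cO_L)$ and $\F=\overline{\F}_p$. Let $I_1$ be the pro-$p$ Iwahori subgroup, and let $\Pi$ be the usual element normalizing it, with $\Pi^3=p$. Put $\cS=\Z/f\Z$. Throughout the paper we assume that $f\geq2$, and we fix a Serre weight $\sigma$ of $K$ whose highest weight $(\lambda_j)_{j\in\cS}$ satisfies
\begin{equation}\label{eq:generic}
\lambda_{j,1}-\lambda_{j,2}\geq20,\qquad \lambda_{j,2}-\lambda_{j,3}\geq20,\qquad \lambda_{j,1}-\lambda_{j,3}\leq p-20 .
\end{equation}
We call a smooth $\F$-representation $\pi$ of $G$ \emph{$\sigma$-pure} if
\begin{enumerate}
\item[(a)] $\soc_K\pi\cong\sigma$;
\item[(b)] $\Ext^1_K(\tau,\pi)=0$ for every Serre weight $\tau\ncong\sigma$.
\end{enumerate}
These conditions are modelled on those of \cite[\S4.3]{HW}. They are local, and they make no reference to Galois representations or to lifts to characteristic zero. A $\sigma$-pure $\pi$ contains a unique copy of the largest representation $D_0$ of $\GL_3(\F_q)$ which has socle $\sigma$ and contains $\sigma$ only once. Moreover $\pi^{I_1}=D_0^{I_1}$, a space of dimension $12^f$. The \emph{diagram} $D(\pi)$ is $D_0$ together with the action of $\Pi$ on $D_0^{I_1}$. Abstract diagrams of this shape depend on $\frac23\cdot12^f+1$ parameters.

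Put $\eta=(1,0,-1)$ and $\mu_j=\lambda_j+\eta$. A tuple $g=(g_j)\in\GL_3(\F)^{\cS}$ defines a Fontaine--Laffaille representation $\brho_g$ of $\mathrm{Gal}(\overline{L}/L)$ with weights $(\mu_j)$, see \S\ref{ss:FL}. These representations depend on $3f+1$ parameters. Set
\begin{equation}\label{eq:z}
z_{j,t}\defn(g_j)_{3t}\,(g_j^{-1})_{t1}\quad(t=1,2,3),\qquad \Delta_j\defn\sum_{t}\mu_{j+1,t}\,z_{j,t},
\end{equation}
and let $\cU$ be the dense open set on which all $z_{j,t}$ and all $\Delta_j$ are nonzero. For $g\in\cU$, the representation $\pi(\brho_g)$ obtained by patching \cite{CEGGPS} is $\sigma$-pure (Proposition \ref{prop:global}). Our main result says that these account for all diagrams.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-main}
Let $\pi$ be any $\sigma$-pure smooth representation of $\GL_3(L)$. Then $D(\pi)\cong D(\pi(\brho_g))$ for some $g\in\cU$, and $\brho_g$ is unique up to isomorphism. This defines a bijection
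\[
\{\text{diagrams of $\sigma$-pure representations}\}/\!\cong\ \ \xrightarrow{\ \sim\ }\ \ \{\brho_g:\ g\in\cU\}/\!\cong .
\]
\end{theorem}

The analogous statement for $\GL_2(L)$ is false when $f\geq3$. There the representations constructed in \cite[\S9]{BP} satisfy (a) and (b), and their diagrams depend on $2^{f-1}+1$ parameters, against $f+1$ on the Galois side.

The difference comes from the building. For $\GL_2$ it is a tree, and a diagram can be glued freely. For $\GL_3$ each chamber is a triangle. To explain its effect, note that $\pi^{I_1}$ is a sum of distinct characters $\chi$ of the torus, and that $D(\pi)$ is described by scalars $a(\chi,i)\in\F^\times$, one for each $\chi$ and each edge $i$ of the triangle. The edge stabilizers impose multiplicative relations between these scalars. Such relations cannot be enough, since on the Galois side there is the additive Pl\"ucker relation $z_{j,1}+z_{j,2}+z_{j,3}=0$. The key point of the paper is that the triangle imposes additive relations.

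\begin{theorem}[Theorem \ref{thm:three}]\label{thm:intro-three}
For certain pairs of characters $\chi,\chi'$ of $\pi^{I_1}$ which differ by a root, there are constants $c_1,c_2,c_3$ with $c_1c_3\neq0$ such that every $\sigma$-pure $\pi$ satisfies
\[
c_1\,\frac{a(\chi,1)}{a(\chi',1)}+c_2+c_3\,\frac{a(\chi',2)}{a(\chi,2)}=0 .
\]
\end{theorem}

Let us sketch the proofs. The characters $\chi$ and $\chi'$ have a nonsplit extension $E$ over the Iwahori subgroup. Modulo representations which $\pi$ does not see, $E$ splits after induction to each of the three edge stabilizers. So there are three ways to extend a vector of character $\chi'$ to a map $E\to\pi$. Any two of them can be compared at the vertex where their edges meet, and the three differences add up to zero. The main work is to prove that the differences do not vanish. This comes down to a computation with a Casimir operator.

To deduce Theorem \ref{thm:intro-main} we solve the resulting system of equations. We never compute the constants. They do not depend on $\pi$, so whatever we need to know about them can be read off from the representations $\pi(\brho_g)$. For these we use the normalized Hecke operators introduced in \cite{BD}, whose eigenvalues are given by \cite{LLMPQ}. This is the only role of global methods.

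Theorem \ref{thm:intro-main} also bears on $\GL_2$. Let $\sigma_2$ be the Serre weight of $\GL_2(\cO_L)$ with highest weight $(\lambda_{j,1},\lambda_{j,2})_j$.

\begin{theorem}[Theorem \ref{thm:GL2}]\label{thm:intro-GL2}
Let $\pi_2$ be a smooth representation of $\GL_2(L)$ containing one of the Breuil--Pa\v{s}k\=unas diagrams with socle $\sigma_2$. If its parabolic induction to $G$ (normalized as in \S\ref{ss:GL2}) embeds in a $\sigma$-pure representation, then the diagram lies in a fixed $(f+1)$-dimensional subfamily of this $(2^{f-1}+1)$-dimensional family.

Consequently, if $f\geq3$, there is an admissible representation of $G$ with $K$-socle $\sigma$ which does not embed in any representation of $G$ that has $K$-socle $\sigma$ and is injective on $K$ modulo its center.
\end{theorem}

Thus the embedding theorem \cite[Cor.~9.11]{BP}, used for instance in \cite[\S5.3]{HW}, does not extend to $\GL_3$.

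We should point out the limits of our results. They concern diagrams, and we do not prove that $D(\pi)$ determines $\pi$. The representations $\brho_g$ with $g\in\cU$ have a single Serre weight, so irreducible Galois representations are not covered. We do not treat $L=\Q_p$, nor $\GL_n$ for $n>3$.

The paper is organized as follows. In \S\ref{sec:finite} we study the injective envelope of $\sigma$. In \S\ref{sec:diagrams} we define the parameters of a diagram and prove Theorem \ref{thm:intro-three}. In \S\ref{sec:galois} we collect what we need about Galois representations and patching. The main theorems are proved in \S\ref{sec:main}.

\subsection{Notation}
Let $\Gamma=\GL_3(\F_q)$. Let $B=TU$ be the upper triangular Borel subgroup of $\GL_3$, and $P=MN\supset B$ the parabolic subgroup with Levi factor $M=\GL_2\times\GL_1$. Let $I\subset K$ be the preimage of $B(\F_q)$ and $K_1$ the kernel of $K\to\Gamma$. We write $e_1,e_2,e_3$ for the standard basis, both of the standard representation and of $\Z^3$. The element $\Pi$ is given by $\Pi e_1=pe_3$, $\Pi e_2=e_1$, $\Pi e_3=e_2$.

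Fix an embedding $\F_q\hookrightarrow\F$. If $X$ is an algebraic representation of $\GL_n$ over $\F$, then $X^{\Fr}$ is its Frobenius twist, and $X^{[j]}$ is its restriction to $\GL_n(\F_q)$ through the $j$-th power of Frobenius. The simple module of highest weight $\lambda$ is $\sL(\lambda)$, so $\sigma=\bigotimes_j\sL(\lambda_j)^{[j]}$. Characters of $T(\F_q)$, or of $I$, are written additively as $\chi=(\chi_1,\chi_2,\chi_3)\in(\Z/(q-1))^3$. The Artin map sends uniformizers to geometric Frobenius elements, and the cyclotomic character has Hodge--Tate weight $1$.

\section{Finite representation theory}\label{sec:finite}

\subsection{Recollections on $\GL_2$}\label{ss:GL2facts}
For $\theta\in\Z^2$ put $\theta^0=\theta$ and $\theta^1=(\theta_2,\theta_1)$. If $1\leq\theta_2-\theta_1\leq p-2$, put $\sL[\theta]=\sL(\theta_1+p-1,\theta_2)$. For a tuple $\theta=(\theta_j)_{j\in\cS}$ put $\tau[\theta]=\bigotimes_j\sL[\theta_j]^{[j]}$. By \eqref{eq:generic}, every $\theta$ we meet satisfies $10\leq\theta_2-\theta_1\leq p-10$. In this range the following facts are standard.
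\begin{enumerate}
\item[(F1)] As a module for the first Frobenius kernel and the torus, the injective envelope of $\sL[\theta]$ has character $\ch\sL(p-1,0)\cdot(e^{\theta^0}+e^{\theta^1})$.
\item[(F2)] $\sL[\theta]\otimes\F^2\cong\sL[\theta+(1,0)]\oplus\sL[\theta+(0,1)]$.
\item[(F3)] Let $\psi=\sum_jp^j\theta_j^{o_j}$ with $o\in\{0,1\}^{\cS}$. For every $o'\in\{0,1\}^{\cS}$ one can write $\psi=\sum_jp^j(\theta'_j)^{o'_j}$, and $\tau[\theta']$ depends only on $\psi$ and $o'$. These $2^f$ Serre weights are the Jordan--H\"older factors of the principal series $\Ind\psi$ of $\GL_2(\F_q)$. We call $o'$ the \emph{orientation} of $\tau[\theta']$. The cosocle has orientation $0$, and for each $j$ the factors with $o'_j=1$ are the factors of a subrepresentation.
\end{enumerate}
Fact (F3) is a restatement of \cite[Lem.~2.2, Thm.~2.4]{BP}.

\subsection{The structure of $\Inj_\Gamma\sigma$}
Let $Q_j$ be the $\GL_3$-module which restricts to the injective envelope of $\sL(\lambda_j)$ over the first Frobenius kernel, and let $\St=\sL((p-1)\eta)$. We use two known facts, see \cite[II.11]{Ja} and \cite[\S4.2]{LLHLM20}. First, $Q_j$ has dimension $12p^3$ and character
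\begin{equation}\label{eq:charQ}
\ch Q_j=\ch\St\cdot\varphi_j,\qquad \varphi_j=\sum_{w\in S_3}\big(e^{w(\mu_j-p\eta)}+e^{w\mu_j}\big).
\end{equation}
Second, $Q\defn\bigotimes_jQ_j^{[j]}$ is the injective envelope $\Inj_\Gamma\sigma$. We also view $Q$ as an algebraic representation of $\GL_3^{\cS}$, in which $\Gamma$ is embedded by the powers of Frobenius.

If $W$ is a finite dimensional smooth representation of an open subgroup $H\subset K$, set
\[
m(W)\defn[\Ind_H^KW:\sigma].
\]
If $H\supset K_1$ and $K_1$ acts trivially on $W$, then $m(W)=\dim\Hom_H(W,Q)$.

\begin{definition}
A \emph{label} is a pair $(u,\varepsilon)\in S_3^{\cS}\times\{0,1\}^{\cS}$. We call $u_j(i)$ the \emph{letter} in \emph{position} $i$ at $j$. The label is \emph{outer} if $\varepsilon_j=1$ for all $j$. Its character is given by
\begin{equation}\label{eq:label}
\chi_i=\sum_jp^j\big(\mu_{j,u_j(i)}-p\,\varepsilon_j\eta_{u_j(i)}\big)=\sum_jp^j\big(\mu_{j,u_j(i)}-\varepsilon_{j-1}\eta_{u_{j-1}(i)}\big).
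\end{equation}
\end{definition}

\begin{lemma}\label{lem:labels}
(i) If $|k_j|\leq1$ for all $j$, the class of $\sum_jp^j(\mu_{j,s_j}+k_j)$ modulo $q-1$ determines all the $s_j\in\{1,2,3\}$ and all the $k_j$.

(ii) Distinct labels have distinct characters. We have $m(\chi)=1$ if $\chi$ is the character of a label, and $m(\chi)=0$ otherwise.
\end{lemma}
\begin{proof}
(i) The difference of two such sums is $\sum_jp^jd_j$ with $|d_j|<p-1$. If it is divisible by $q-1$ then it is zero, and so all $d_j$ are zero. We conclude by \eqref{eq:generic}.

(ii) The first assertion follows from (i). Since $Q$ is injective over $B(\F_q)$, it is isomorphic to $\F[U(\F_q)]\otimes Q^{U(\F_q)}$ as a representation of $T(\F_q)$. The first factor has the Brauer character of the Steinberg representation, which has no zero on $T(\F_q)$. By \eqref{eq:charQ}, $Q^{U(\F_q)}$ has character $\prod_j\varphi_j^{[j]}$. This is the sum of the characters of all labels.
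\end{proof}

From now on we identify a label with its character. The set of labels is stable under permutation of the positions.

\subsection{Threads and Levi weights}
For a label $\chi=(u,\varepsilon)$ put $w_j\defn u_{j+1}u_j^{-1}$. This permutation sends a letter at $j$ to the letter in the same position at $j+1$.

\begin{definition}
The \emph{thread} of position $i$ in $\chi$ is the family of symbols $(s,t,*)_{j\in\cS}$, where $s=u_j(i)$, $t=u_{j+1}(i)$, and
\[
*=\begin{cases}\varepsilon_j&\text{if } s\neq2,\\ w_j(3)&\text{if }s=2,\ \varepsilon_j=1,\\ w_j(1)&\text{if }s=2,\ \varepsilon_j=0.\end{cases}
\]
\end{definition}

For given $(s,t)$ there are two possible values of $*$. Changing $\varepsilon_j$ exchanges them in the $j$-th symbol of each of the three threads, and changes nothing else.

Given a label and $j\in\cS$, define $\xi_j\in\Z^2$ and a $\GL_2$-module $C_j$ by the following table, in which $\mu=\mu_j$. Put $o_j=0$ if $(u_j(1),u_j(2))$ is the pair in the last column, and $o_j=1$ otherwise.
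\[
\begin{array}{c|c|c|c|c}
u_j(3)&\varepsilon_j&\xi_j&C_j&o_j=0\\ \hline
3&1&(\mu_1-p,\mu_2)&\F&(1,2)\\
1&1&(\mu_2,\mu_3+p)&\F&(2,3)\\
3&0&(\mu_2,\mu_1)&\F&(2,1)\\
1&0&(\mu_3,\mu_2)&\F&(3,2)\\
2&0\text{ or }1&(\mu_1-p,\mu_3)&\F^2&(1,3)
\end{array}
\]
By inspection,
\begin{equation}\label{eq:carry}
\big(\mu_{j,u_j(i)}-p\,\varepsilon_j\eta_{u_j(i)}\big)_{i=1,2}=\xi_j^{o_j}+p\gamma_j
\end{equation}
for a weight $\gamma_j$ of $C_j$. In the last row, $\gamma_j$ is the unit vector at the position of the letter $3$ if $\varepsilon_j=1$, and at the position of the letter $1$ if $\varepsilon_j=0$. Put
\[
\theta_j\defn\xi_j+\gamma_{j-1}^{o_j},\qquad \tau(\chi)\defn\tau[\theta]\boxtimes\chi_3 .
\]
Then $(\chi_1,\chi_2)=\sum_jp^j\theta_j^{o_j}$. So $\tau(\chi)$ is the factor of orientation $o$ in $\Ind_{B(\F_q)}^{P(\F_q)}\chi$.

Let $\fn$ be the Lie algebra of $N^{\cS}$. We grade algebraic representations of $\GL_3^{\cS}$ by the cocharacter which is $\diag(t,t,1)$ in every factor, so that $\fn$ raises degrees by one. The next lemma is a simple case of a comparison due to Lin and Nakano \cite{LN}.

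\begin{lemma}\label{lem:leading}
Let $X$ be a finite dimensional algebraic representation of $\GL_3^{\cS}$. The component of lowest degree of a vector in $X^{N(\F_q)}$ lies in $X^{\fn}$. If $X$ is free over the restricted enveloping algebra of $\fn$, then $X$ is free over $\F[N(\F_q)]$, and $X^{\fn}$ is the associated graded space of $X^{N(\F_q)}$. The same holds for $M^{\cS}$ and its upper unipotent subgroup.
\end{lemma}
\begin{proof}
For $n\in N(\F_q)$, the operator $n-1$ is the sum of $(\Fr^j(n-1))_j\in\fn$ and of terms which raise degrees by at least two. These elements span $\fn$, because the embeddings $\F_q\hookrightarrow\F$ are linearly independent. This proves the first assertion, and gives
\[
\dim X/|N(\F_q)|\leq\dim X^{N(\F_q)}\leq\dim X^{\fn}.
\]
Under the freeness assumption the two ends are equal, and the second assertion follows. The proof for $M^{\cS}$ is identical.
\end{proof}

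\begin{proposition}\label{prop:levi}
(i) We have $Q^{N(\F_q)}\cong Q^{\fn}$ as representations of $M(\F_q)$.

(ii) For a label $\chi$, the weight $\tau(\chi)$ is the only factor $\tau$ of $\Ind_{B(\F_q)}^{P(\F_q)}\chi$ with $m(\tau)\neq0$. It occurs once in the socle of $Q^{\fn}$, and it lies in an $M^{\cS}$-submodule whose restriction to $\GL_2^{\cS}$ is $\bigotimes_j(\sL[\xi_j]\otimes C_j^{\Fr})$.

(iii) The weight $\tau(\chi)$ depends only on the thread of position $3$ in $\chi$.
\end{proposition}
\begin{proof}
(i) The module $Q_j$ is injective over the first Frobenius kernel of $P$. So its invariants $Q_j^{\fn}$ under the Lie algebra of $N$ are injective over the first Frobenius kernel $M_1$ of $M$. By Lemma \ref{lem:leading} for $M^{\cS}$, each graded piece of $Q^{\fn}=\bigotimes_jQ_j^{\fn}$ is injective over $M(\F_q)$. Hence the filtration of $Q^{N(\F_q)}$ given by Lemma \ref{lem:leading} splits.

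(ii) By \eqref{eq:charQ}, $Q_j^{\fn}$ has character $\ch(\St^{\fn})\cdot\varphi_j$, and $\St^{\fn}$ restricts to $\sL(p-1,0)$ on $\GL_2$. The third coordinates of the twelve weights in $\varphi_j$ take five values, one for each row of the table. So $Q_j^{\fn}$ is a direct sum of five $M$-modules. By \eqref{eq:carry}, the summand attached to a row has $\GL_2$-character
\[
\ch\sL(p-1,0)\cdot(e^{\xi_j^0}+e^{\xi_j^1})\cdot\ch C_j^{\Fr}.
\]
Injective $M_1T$-modules are determined by their characters. By (F1) and \cite[II.3.16]{Ja}, the $M_1$-socle of this summand is $\sL[\xi_j]\otimes C^{\Fr}$ for a module $C$ with the character of $C_j$. Thus $C\cong C_j$.

The tensor product of these socles restricts on $M(\F_q)$ to
\begin{equation}\label{eq:socle}
\Big(\bigotimes_j(\sL[\xi_j]\otimes C_{j-1})^{[j]}\Big)\boxtimes\chi_3,
\end{equation}
and this contains $\tau(\chi)$ by (F2). By (i) we get $m(\tau(\chi))\geq1$. Since $m(\chi)=1$, all the assertions follow.

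(iii) The thread determines the row of the table for each $j$, hence $\xi_j$ and $\chi_3$. If $u_{j-1}(3)\neq2$ then $\gamma_{j-1}=0$. Otherwise the entry $*$ of the symbol at $j-1$ is the letter at $j$ in the position where $\gamma_{j-1}$ is nonzero. So $\gamma_{j-1}^{o_j}$ is $(1,0)$ or $(0,1)$ according as $*$ is the first or the second letter in the last column of the row for $j$.
\end{proof}

\section{Diagrams \`a la Breuil--Pa\v{s}k\=unas}\label{sec:diagrams}

In this section $\pi$ is a $\sigma$-pure representation. For two quantities depending on $\pi$, we write $A\sim A'$ if $A=cA'$ for some $c\in\F^\times$ which does not depend on $\pi$.

\subsection{The parameters of a diagram}
For $i\in\Z$ put $K^{(i)}=\Pi^{1-i}K\Pi^{i-1}$, and let $\sigma^{(i)}$ be the conjugate of $\sigma$ on $K^{(i)}$. Put $P^{(i)}=K^{(i)}\cap K^{(i+1)}$. These groups depend on $i$ modulo $3$. They are the parahoric subgroups of the vertices and of the edges of the chamber fixed by $I$. The reductive quotient of $P^{(i)}$ is the product of $\F_q^\times$ in position $i$ and $\GL_2(\F_q)$ in positions $(i+1,i+2)$. In particular $P^{(3)}$ is the preimage of $P(\F_q)$ in $K$.

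Let $H$ be $I$ or one of these parahoric subgroups, and let $W$ be a finite dimensional smooth representation of $H$. Then $[\Ind_H^{K^{(i)}}W:\sigma^{(i)}]$ is the same for all $i$ with $H\subset K^{(i)}$. For $H=I$ this holds because labels can be permuted. For an edge it holds because the Brauer character of a Harish-Chandra induction does not depend on the parabolic subgroup. We still denote this number by $m(W)$, and call $W$ \emph{negligible} if $m(W)=0$.

Let $\cA(H)$ be the quotient of the category of such $W$ by the Serre subcategory of negligible ones. Induction defines exact functors between these categories. By (a), (b) and Shapiro's lemma, we have $\Hom_H(W,\pi)=\Ext^1_H(W,\pi)=0$ for negligible $W$. Hence
\begin{equation}\label{eq:factor}
\text{the functor }\Hom_H(-,\pi)\text{ factors through }\cA(H).
\end{equation}

Let $V=\Hom_K(\sigma,\pi)$. This is a line, on which the central element $p$ acts by a scalar $\omega$. For each label $\chi$ we fix an isomorphism $\sigma\cong\Ind_I^K\chi$ in $\cA(K)$; it is unique up to a scalar. By \eqref{eq:factor} it induces an isomorphism
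\[
\iota_\chi:\ \pi^\chi\defn\Hom_I(\chi,\pi)\xrightarrow{\ \sim\ }V .
\]
If $\chi$ is not a label then $\pi^\chi=0$. The element $\Pi$ maps $\pi^\chi$ onto $\pi^{\Pi\chi}$, where $\Pi\chi=(\chi_2,\chi_3,\chi_1)$. Put
\[
\iota_{\chi,i}\defn\iota_{\Pi^{i-1}\chi}\circ\Pi^{i-1},\qquad a(\chi,i)=a_\pi(\chi,i)\defn\iota_{\chi,i+1}\circ\iota_{\chi,i}^{-1}\in\F^\times .
\]
The map $\iota_{\chi,i}$ is induced by an isomorphism $\sigma^{(i)}\cong\Ind_I^{K^{(i)}}\chi$ in $\cA(K^{(i)})$. We have $a(\chi,i+1)=a(\Pi\chi,i)$.

Let $D_0\subset Q$ be the largest subrepresentation which contains $\sigma$ only once (cf. \cite[Prop.~13.1]{BP}). It contains $Q^{U(\F_q)}$ by Lemma \ref{lem:labels}, and $\End_K(D_0)=\F$. By \eqref{eq:factor}, $D_0$ embeds in $\pi$, uniquely up to a scalar, and $D_0^{I_1}=\pi^{I_1}$. The scalars $a(\chi,1)$ are the matrix entries of $\Pi$ in a fixed basis of $D_0^{I_1}$. Therefore
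\begin{equation}\label{eq:diagram}
D(\pi)\cong D(\pi')\iff a_\pi(\chi,i)=a_{\pi'}(\chi,i)\ \text{ for all }\chi,i .
\end{equation}

\begin{proposition}\label{prop:mult}
(i) For every label $\chi$ we have $a(\chi,1)a(\chi,2)a(\chi,3)=\omega$.

(ii) If the thread of position $i$ in $\chi$ equals the thread of position $i'$ in $\chi'$, then $a(\chi,i)\sim a(\chi',i')$.
\end{proposition}
\begin{proof}
(i) This is the relation $\Pi^3=p$.

(ii) Applying powers of $\Pi$, we may assume $i=i'=3$. By Proposition \ref{prop:levi}, both $\Ind_I^{P^{(3)}}\chi$ and $\Ind_I^{P^{(3)}}\chi'$ are isomorphic to $\tau(\chi)$ in $\cA(P^{(3)})$. An isomorphism between them gives a map $\phi:\pi^\chi\to\pi^{\chi'}$. Inducing it to $K^{(3)}$ and to $K^{(4)}$, we find $\iota_{\chi',k}\circ\phi\sim\iota_{\chi,k}$ for $k=3,4$. The result follows.
\end{proof}

\subsection{The three-term relation}
For a label $\chi$, an index $j\in\cS$ and $e\in\{0,1\}$, let $\chi^{j,e}$ be the label obtained by setting $\varepsilon_j=e$. Put
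\[
R_j(\chi,i)\defn a(\chi^{j,1},i)\big/a(\chi^{j,0},i).
\]
When $\chi$ and $j$ are understood, we write $r_s$ for $R_j(\chi,i)$, where $i$ is the position of the letter $s$ at $j$. By Proposition \ref{prop:mult}(i),
\begin{equation}\label{eq:product}
r_1r_2r_3=1 .
\end{equation}

\begin{theorem}\label{thm:three}
For every label $\chi$ and every $j\in\cS$ there are $c_1,c_2,c_3\in\F$, with $c_1c_3\neq0$, such that every $\sigma$-pure $\pi$ satisfies
\begin{equation}\label{eq:three}
c_1r_1+c_2+c_3r_3^{-1}=0 .
\end{equation}
\end{theorem}

The proof occupies the rest of this section. Permuting the positions only permutes the threads. So by Proposition \ref{prop:mult}(ii) we may assume that
\[
(u_j(1),u_j(2),u_j(3))=(1,3,2).
\]
We may also assume $\chi=\chi^{j,1}$. Put $\chi'=\chi^{j,0}$. Then $\chi'=\chi+p^{j+1}(e_1-e_2)$ by \eqref{eq:label}. Put
\[
\psi\defn\chi'-p^{j+1}e_1=\chi-p^{j+1}e_2 .
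\]
Let $S=(\F^3)^{[j+1]}$, and let $S_1\subset S_2\subset S$ be the standard flag. The representation $E\defn S_2\otimes\psi$ of $I$ is an extension
\[
0\to\chi'\to E\to\chi\to0 .
\]
The character $(S/S_2)\otimes\psi=\chi'+p^{j+1}(e_3-e_1)$ is not a label, by Lemma \ref{lem:labels}(i). So it is negligible, and $E\cong S\otimes\psi$ in $\cA(I)$.

There is a useful symmetry. Let $n$ be the matrix which exchanges $e_1$ and $e_2$ and multiplies $e_3$ by $p$. The automorphism $\vartheta(g)=n\,{}^tg^{-1}n^{-1}$ preserves $I$ and $P^{(3)}$. It exchanges $P^{(1)}$ with $P^{(2)}$, and $K^{(1)}$ with $K^{(3)}$. It replaces $\sigma$ by its dual, which also satisfies \eqref{eq:generic}. On labels it exchanges the positions $1$ and $2$ and the letters $1$ and $3$. Hence it carries $(\chi,\chi',E)$ to data of the same form for the dual weight.

\begin{lemma}\label{lem:split}
For $i=1,2,3$, the map $\Ind_I^{P^{(i)}}\chi'\to\Ind_I^{P^{(i)}}E$ has a retraction $\varrho_i$ in $\cA(P^{(i)})$.
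\end{lemma}
\begin{proof}
Let $i=3$. The labels $\chi$ and $\chi'$ have the same $\xi_l$ and $o_l$ for all $l$. They differ only in $\gamma_j$, which is $(0,1)$ for $\chi$ and $(1,0)$ for $\chi'$. Let $\tau_\psi$ be the weight obtained from $\tau(\chi)$ by replacing $\theta_{j+1}$ with $\xi_{j+1}$. By (F3) it is a factor of $\Ind_I^{P^{(3)}}\psi$, and by (F2)
\begin{equation}\label{eq:edge3}
S_2\otimes\tau_\psi=\tau(\chi)\oplus\tau(\chi').
\end{equation}
This is a subquotient of $S_2\otimes\Ind_I^{P^{(3)}}\psi=\Ind_I^{P^{(3)}}E$. Since $m(E)=2$, the two are isomorphic in $\cA(P^{(3)})$. We let $\varrho_3$ be the retraction which kills $\tau(\chi)$.

Let $i=1$, and write $\Ind$ for $\Ind_I^{P^{(1)}}$. We apply Proposition \ref{prop:levi} to $\Pi\chi$ and $\Pi\chi'$, whose letters at $j$ are $(3,2,1)$. By the second and fourth rows of the table, the non-negligible factor of $\Ind\chi$ has $o_j=1$, and that of $\Ind\chi'$ has $o_j=0$. By (F3), $\Ind\psi$ has a subrepresentation $Y$ whose factors are those with $o_j=1$.

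We have $\Ind\chi'=S_1\otimes\Ind\psi$, and $\GL_2(\F_q)$ acts trivially on $S_1$. So $S_1\otimes Y$ is negligible. On the other hand $\chi=\psi+p^{j+1}e_2$. By (F2) and (F3), the factor of $\Ind\chi$ of a given orientation occurs in the tensor product of $S/S_1$ with the factor of $\Ind\psi$ of the same orientation. So $S\otimes Y$ is not negligible. Since $m(S\otimes\psi)=2$, it follows that
\begin{equation}\label{eq:edge1}
\Ind\chi'\longrightarrow S\otimes\big((\Ind\psi)/Y\big)
\end{equation}
is an isomorphism in $\cA(P^{(1)})$. It factors through $\Ind E$, and this defines $\varrho_1$.

Finally, we obtain $\varrho_2$ from the case $i=1$ by applying $\vartheta$.
\end{proof}

We now induce $\varrho_{i-1}$ and $\varrho_i$ to $K^{(i)}$. Their difference vanishes on $\Ind\chi'$, so it defines a morphism
\[
d_i:\ \Ind_I^{K^{(i)}}\chi\longrightarrow\Ind_I^{K^{(i)}}\chi'\qquad\text{in }\cA(K^{(i)}).
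\]

\begin{proposition}\label{prop:nonzero}
The morphisms $d_1$ and $d_3$ are nonzero.
\end{proposition}
\begin{proof}
Using $\vartheta$, it suffices to treat $d_1$. Let $X=\Hom_\F(S,Q)$, an algebraic representation of $\GL_3^{\cS}$ in which $S$ is the standard representation of the factor $j+1$. Consider the plane
\[
\Hom_I(E,Q)=\Hom_I(S\otimes\psi,Q)=\Hom_I(\psi,X).
\]
For $i=1,3$, let $\ell_i$ be the line of maps which factor through $\varrho_i$. If $d_1=0$ then $\ell_1=\ell_3$. We will construct an operator which preserves $\ell_1$ but not $\ell_3$.

Let $E_{ab}$ be the standard basis of the Lie algebra of the factor $j+1$. Define $\Theta\in\End(X)$ by
\[
(\Theta h)(e_a)=\sum_{b=1}^3E_{ab}\,h(e_b).
\]
Up to sign this is the action of the Casimir tensor $\sum_{a,b}E_{ba}\otimes E_{ab}$, so it commutes with $\GL_3^{\cS}$. By \eqref{eq:edge1} we have $\ell_1=\Hom_{P^{(1)}}((\Ind\psi)/Y,X)$. Hence $\Theta$ preserves $\ell_1$. Assume for a contradiction that it preserves $\ell_3$.

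\textbf{Step 1.} We pass to the Lie algebra. By \eqref{eq:edge3}, the plane above is identified with $\Hom_{P(\F_q)}(\tau_\psi,X)$, compatibly with $\Theta$. A generator $h$ of $\ell_3$ is then an eigenvector of $\Theta$. Viewed as a map $S\otimes\tau_\psi\to Q$, it kills $\tau(\chi)\subset S_2\otimes\tau_\psi$.

Let $h_0:\tau_\psi\to X$ be the nonzero component of $h$ of lowest degree. It is $M(\F_q)$-equivariant, it is an eigenvector of $\Theta$, and it kills $\tau(\chi)$. By Lemma \ref{lem:leading} it takes values in $X^{\fn}$. So it restricts to a map
\[
h_1:\ S_2\otimes\tau_\psi\longrightarrow Q^{\fn}.
\]
If $h_1$ were zero, $h_0$ would embed the negligible weight $(S/S_2)\otimes\tau_\psi$ in $Q^{\fn}$, contrary to Proposition \ref{prop:levi}(i). Thus $h_1\neq0$. For $a\leq2$, the $\fn$-invariance gives $E_{a3}h_0(e_3)=h_0(e_a)$. Hence $h_1$ is an eigenvector of the operator $\Theta'$ defined by
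\[
(\Theta'h_1)(e_a)=\sum_{b=1}^2E_{ab}\,h_1(e_b).
\]

\textbf{Step 2.} We reduce to one embedding. The image of $h_1$ is $\tau(\chi')$, so it lies in the submodule \eqref{eq:socle} by Proposition \ref{prop:levi}(ii). Such a map is unique up to a scalar. Put $W=\sL[\xi_{j+1}]$ and recall that $C_j=\F^2$. Then $h_1$ is the tensor product of the inclusions $\sL[\theta_l]\to\sL[\xi_l]\otimes C_{l-1}$ for $l\neq j+1$, and of a nonzero $\GL_2$-equivariant map
\[
h_2:\ W\otimes\F^2\longrightarrow W\otimes C_j=W\otimes\F^2
\]
which kills one of the two summands. In the algebraic module $\bigotimes_l(\sL[\xi_l]\otimes C_l^{\Fr})$, the elements $E_{ab}$ act only on the factor $W$. So $h_2$ is an eigenvector of $\Theta'$, where now
\[
(\Theta'h_2)(v\otimes e_a)=\sum_{b=1}^2(E_{ab}\otimes1)\,h_2(v\otimes e_b).
\]

\textbf{Step 3.} We compute. Let $(m_1,m_2)$ be the highest weight of $W$. The operator $J=\sum_{a,b\leq2}E_{ab}\otimes E_{ba}$ acts on the two summands of $W\otimes\F^2$ by $m_1$ and $m_2-1$. Call these numbers $x$ and $y$, in the order for which $h_2$ is a multiple of $J-x$. We have $J(v\otimes e_a)=\sum_bE_{ab}v\otimes e_b$, so $\Theta'(1)=J$. Moreover
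\[
(\Theta'J-J^2)(v\otimes e_a)=\sum_{b,c}[E_{ab},E_{bc}]v\otimes e_c=(2J-m_1-m_2)(v\otimes e_a).
\]
Using $J^2=(x+y)J-xy$ and $m_1+m_2=x+y+1$, we obtain
\[
\Theta'(J-x)=(y+2)(J-x)+(x-y-1).
\]
Now $x-y=\pm\dim W$, and this is not congruent to $1$ modulo $p$ by \eqref{eq:generic}. So $J-x$ is not an eigenvector of $\Theta'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By \eqref{eq:factor}, each $\varrho_i$ defines a section $\varrho_i^*$ of the restriction map $\Hom_I(E,\pi)\to\pi^{\chi'}$, whose kernel is $\pi^\chi$. The difference $\varrho_i^*-\varrho_{i-1}^*:\pi^{\chi'}\to\pi^\chi$ is induced by $d_i$. The source and the target of $d_i$ are both isomorphic to $\sigma^{(i)}$ in $\cA(K^{(i)})$. Hence
\[
\varrho_i^*-\varrho_{i-1}^*=c_i\delta_i,\qquad \delta_i\defn\iota_{\chi,i}^{-1}\circ\iota_{\chi',i},
\]
where $c_i\in\F$ does not depend on $\pi$. By Proposition \ref{prop:nonzero} we have $c_1c_3\neq0$. Summing over $i$ gives
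\[
c_1\delta_1+c_2\delta_2+c_3\delta_3=0 .
\]
By definition $\delta_i/\delta_{i+1}=a(\chi,i)/a(\chi',i)$. The letters in positions $1$ and $2$ at $j$ are $1$ and $3$. So $\delta_1/\delta_2=r_1$ and $\delta_3/\delta_2=r_3^{-1}$, and \eqref{eq:three} follows.
\end{proof}

\section{Galois representations and patching}\label{sec:galois}

\subsection{Fontaine--Laffaille representations}\label{ss:FL}
Let $g\in\GL_3(\F)^{\cS}$. Consider the Fontaine--Laffaille module whose part at the embedding $x\mapsto x^{p^j}$ has a basis $(e_{j,t})_t$ adapted to the filtration, with $e_{j,t}$ in filtration degree $\mu_{j,t}$, and whose divided Frobenius sends $e_{j+1,t}$ to $\sum_s(g_j)_{st}\,e_{j,s}$. Let $\brho_g$ be the associated Galois representation, for the contravariant functor. Here we twist so as to bring the weights into the Fontaine--Laffaille range. We have $\brho_g\cong\brho_{g'}$ if and only if
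\begin{equation}\label{eq:gauge}
g'_j=b_j\,g_j\,t_{j+1}^{-1}\qquad(j\in\cS)
\end{equation}
for some $b_j\in B(\F)$ with diagonal part $t_j$. The $\brho_g$ are the points of the component $\mathcal C_\sigma$ of the reduced Emerton--Gee stack, see \cite{LLMPQ}.

The functions in \eqref{eq:z} satisfy $\sum_tz_{j,t}=(g_jg_j^{-1})_{31}=0$. For $g\in\cU$ put
\[
y_j\defn(z_{j,1}:z_{j,2}:z_{j,3}).
\]
This is a point of the projective line $\sum_tz_t=0$, distinct from the four zeros of $z_1,z_2,z_3$ and $\Delta_j$. The coset $Bg_j$ amounts to the last row of $g_j$ and the first column of $g_j^{-1}$, up to scalars. Multiplying on the right by $T$, we can make this row equal to $(1,1,1)$, and the column is then $(z_{j,t})_t$. Hence $y_j$ determines $Bg_jT$. Moreover the $y_j$ take all values outside these four points, independently of each other.

\begin{lemma}\label{lem:component}
If $g\in\cU$, then $\mathcal C_\sigma$ is the only irreducible component of the reduced Emerton--Gee stack which contains $\brho_g$.
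\end{lemma}
\begin{proof}
We use the description of the generic components given in \cite[\S4.3, Thm.~7.4.2]{LLHLM23}; see also \cite[\S4]{LLHLM24}. Let $\cI\subset\GL_3(\F[\![v]\!])$ be the upper Iwahori subgroup, $w_0\in S_3$ the longest element and $s_0$ the affine simple reflection. The \'etale $\varphi$-module of $\brho_g$ has matrices $A_j=g_jv^{\mu_{j+1}}$. The components containing $\brho_g$ correspond to tuples $(\mathcal Y_j)$ of subvarieties of $\cI\backslash\GL_3(\F(\!(v)\!))$ with $\cI A_j\in\mathcal Y_j$. Each $\mathcal Y_j$ is the closure of the locus
\begin{equation}\label{eq:monodromy}
v\,\frac{dA}{dv}\,A^{-1}\in v^{-1}\,\mathrm{Lie}\,\cI
\end{equation}
in a cell $\cI\backslash\cI\delta w_0\cI v^\nu$ or $\cI\backslash\cI\delta s_0w_0\cI v^\nu$. Here $\delta$ has length zero, and $(\delta,\nu)$ is taken modulo central translations. The component $\mathcal C_\sigma$ corresponds to the cells of the first kind with $\delta=1$ and $\nu=\mu_{j+1}$.

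Since the $z_{j,t}$ are nonzero, all the flag minors of $g_j$ are nonzero. So the closure of the $T$-orbit of $\cI A_j$ contains the six fixed points $S_3v^{\mu_{j+1}}$, and so does $\mathcal Y_j$. The fixed points of $\mathcal Y_j$ lie in $\delta\{1,s_0\}S_3v^\nu$. In terms of alcoves, the first set is the hexagon around a vertex. The second is the hexagon around a vertex together with the six alcoves adjacent to it, and this star contains only one hexagon. Thus we may take $\nu=\mu_{j+1}$ and $\delta=1$.

It remains to exclude the second kind of cell. Its closure is a $\mathbb P^1$-bundle over $B\backslash\GL_3$, with points
\[
A=(1+cv^{-1}E_{13})\,h\,v^\nu\qquad(h\in\GL_3),
\]
together with $A=s_0hv^\nu$ for $c=\infty$. The cell lies in the locus $c\neq0$. Put $Z=h\diag(\nu)h^{-1}$. The only term in \eqref{eq:monodromy} which can lie outside $v^{-1}\mathrm{Lie}\,\cI$ is $-c^2Z_{31}v^{-2}E_{13}$, or $\pm Z_{31}v^{-2}E_{13}$ if $c=\infty$. So $\mathcal Y_j$ lies over the locus $Z_{31}=0$. For $h=g_j$ we have $Z_{31}=\Delta_j\neq0$.
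\end{proof}

\subsection{The representations $\pi(\brho_g)$}
For $g\in\cU$ and a symbol occurring at $j$ in an outer label, put
\begin{gather*}
\phi_j(3,t,1)=(g_j)_{3t},\qquad \phi_j(1,t,1)=\frac1{(g_j^{-1})_{t1}},\\
\phi_j(2,t,t')=\frac{\det g_j\cdot(g_j^{-1})_{t''1}}{(g_j)_{3t'}},
\end{gather*}
where $\{t,t',t''\}=\{1,2,3\}$. Up to sign, the three values attached to an outer label at $j$ are the pivots of $g_j$, when the pivot of row $s$ is taken in column $w_j(s)$ and elimination starts from the last row. For an outer label $\chi$, let $\Phi_{\chi,i}(g)$ be the product of the $\phi_j$ over the symbols in the thread of position $i$. If $d=(d_j)$ is a tuple of diagonal matrices, then $dg\in\cU$ has the same $y_j$ as $g$, and
\begin{equation}\label{eq:scale}
\Phi_{\chi,i}(dg)=\Phi_{\chi,i}(g)\prod_jd_{j,u_j(i)} .
\end{equation}

Let $\widetilde\chi$ be the Teichm\"uller lift of $\chi$. We use the following result. It is stated in \cite{LLMPQ} for the dual Weil--Deligne representation, with $\eta$ shifted to $(2,1,0)$ and the embeddings numbered in the opposite order. Up to sign, $\Phi_{\chi,i}$ is one of the invariant functions of \emph{loc.~cit.}

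\begin{theorem}[{\cite[Thm.~9.3.3]{LLMPQ}}]\label{thm:LLMPQ}
Let $\chi$ be an outer label and $g\in\cU$. Let $\rho$ be a potentially crystalline lift of $\brho_g$ with Hodge--Tate weights $\eta$. Assume that its Weil--Deligne representation is $\nu_1\oplus\nu_2\oplus\nu_3$ with $\nu_i|_{\cO_L^\times}=\widetilde\chi_i$. Then $p^{k}\nu_i(p)$ is a unit with reduction $\pm\Phi_{\chi,i}(g)^{-1}$, where the integer $k$ and the sign do not depend on $g$ or $\rho$.
\end{theorem}

For each $g\in\cU$ we choose a patched module $M_\infty$ for $\brho_g$ as in \cite[\S2]{CEGGPS}. It is a module over a complete local $\cO$-algebra $(R_\infty,\fm_\infty)$, where $\cO$ is a large enough coefficient ring. We build it from a Fontaine--Laffaille lift of $\brho_g$, and we twist so that $\sigma$ corresponds to the Hodge--Tate weights $(\mu_j)$. Put
\[
\pi(\brho_g)\defn M_\infty^\vee[\fm_\infty]\otimes\F,\qquad a_g(\chi,i)\defn a_{\pi(\brho_g)}(\chi,i).
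\]
The second definition makes sense by part (i) of the next result.

\begin{proposition}\label{prop:global}
(i) For $g\in\cU$, the representation $\pi(\brho_g)$ is $\sigma$-pure.

(ii) For each outer label $\chi$ and each $i$, there is $\kappa_{\chi,i}\in\F^\times$, independent of $g$ and of $M_\infty$, such that $a_g(\chi,i)=\kappa_{\chi,i}\,\Phi_{\chi,i}(g)^{-1}$.
\end{proposition}
\begin{proof}
(i) Let $M_\infty(-)$ be the exact functor attached to $M_\infty$. By the weight part of Serre's conjecture in dimension three \cite[\S5.2, Thm.~5.4.2]{LLHLM24}, $M_\infty(\tau)\neq0$ if and only if $\brho_g\in\mathcal C_\tau$. By Lemma \ref{lem:component} this means $\tau\cong\sigma$. Now $\sigma$ is the reduction of a lattice in an algebraic representation, and the corresponding Fontaine--Laffaille quotient of $R_\infty$ is regular. By \cite[Lem.~4.18]{CEGGPS} the patched module of this lattice is maximal Cohen--Macaulay of rank one over that quotient, hence free. This proves (a).

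For (b) we argue as in \cite[\S8.4]{HW}. Let $\Omega$ be the Pontryagin dual of the reduction of $M_\infty$ modulo the uniformizer of $\cO$. It is injective as a smooth representation of $K$. Generators of $\fm_\infty$ give an embedding of $\Omega/\Omega[\fm_\infty]$ in a finite sum of copies of $\Omega$. For $\tau\ncong\sigma$ we have $\Hom_K(\tau,\Omega)=0$, and so $\Ext^1_K(\tau,\Omega[\fm_\infty])=0$.

(ii) This is the method of \cite{BD}. We may assume $i=1$. The lattices $W=\Ind_I^K\widetilde\chi$ and $W'=\Ind_I^K\widetilde{\Pi\chi}$ span isomorphic irreducible representations, whose reduction contains $\sigma$ once. Let $\widetilde P$ be the projective cover of $\sigma$ over $\cO[\Gamma]$. Fix generators of the rank one modules $\Hom(\widetilde P,W)$ and $\Hom(\widetilde P,W')$. They have the same kernel, so we identify their images with one lattice $W_0$. Their cokernels do not contain $\sigma$. Hence
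\[
M_\infty(W)=M_\infty(W_0)=M_\infty(W'),
\]
and $\Pi$ induces an automorphism $\Upsilon$ of $M_\infty(W_0)$.

The dual of $M_\infty(W_0)/\fm_\infty$ is, after extension of scalars, the line $V$. So $M_\infty(W_0)$ is cyclic, and $\Upsilon$ is multiplication by an element of $R_\infty$. The image of this element in $\F$ is a fixed nonzero multiple of $a_g(\chi,1)$.

On the other hand, $\Upsilon$ is the composite of $\Pi$ with a fixed intertwining operator of $\Gamma$. So it is a fixed multiple of the Hecke operator of $I\diag(p,1,1)I$. On the $\widetilde\chi$-eigenvectors of a principal series with characters $\nu_i$, it acts by $c\,\nu_1(p)$ for a constant $c\neq0$. The module $M_\infty(W_0)$ is nonzero and $\cO$-flat, so its support has a point of characteristic zero. By \cite[Lem.~4.17, Thm.~4.19]{CEGGPS}, this point gives a lift $\rho$ as in Theorem \ref{thm:LLMPQ}, at which $\Upsilon$ takes the value $c\,\nu_1(p)$. We conclude by reducing modulo the maximal ideal.
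\end{proof}

\section{Main results}\label{sec:main}

\subsection{Combinatorial lemmas}
Let $\chi$ be a label, $i$ a position, and $l\neq l'$ in $\cS$. The \emph{switch at $(l,l')$ fixing $i$} is the following operation.
\begin{enumerate}
\item[$\bullet$] Exchange the letters in the two positions other than $i$, at each of the indices $l+1,\dots,l'$.
\item[$\bullet$] For each $k\in\{l,l'\}$ with $u_k(i)=2$, replace $\varepsilon_k$ by $1-\varepsilon_k$.
\end{enumerate}

\begin{lemma}\label{lem:switch}
(i) A switch fixing $i$ does not change the thread of position $i$. For each $j$, up to $\sim$, it preserves or inverts $R_j(\chi,i)$, and it preserves it if $u_j(i)\neq2$.

(ii) Any two labels are joined by a sequence of switches.
\end{lemma}
\begin{proof}
(i) For $k\notin\{l,l'\}$ the permutation $w_k$ is unchanged. For $k\in\{l,l'\}$ it is replaced by the other permutation with the same value at $u_k(i)$. This does not affect the symbol if $u_k(i)\neq2$. If $u_k(i)=2$, it exchanges $w_k(1)$ and $w_k(3)$, and the change of $\varepsilon_k$ compensates for this. So the thread is unchanged. The two threads which occur in $R_j(\chi,i)$ are this thread and the one obtained from it by changing $*$ at $j$. If $u_j(i)\neq2$, the numerator is the one with $*=1$. We conclude by Proposition \ref{prop:mult}(ii).

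(ii) Switches at $(l-1,l)$ realize all transpositions of the letters at $l$. So every label is joined to one with $u_l=\mathrm{id}$ for all $l$. Starting from such a label, apply the switches at $(l-1,l)$ fixing the positions $2,1,2,3$ in turn. The letters at $l$ become
\[
(3,2,1),\quad(3,1,2),\quad(2,1,3),\quad(1,2,3).
\]
Along the way $\varepsilon_{l-1}$ changes twice and $\varepsilon_l$ once. So each $\varepsilon_l$ can be changed separately.
\end{proof}

\begin{lemma}\label{lem:words}
Let $b:\{1,2,3\}^{\cS}\to\F^\times$ be a function. Assume that $b(x)b(x')b(x'')$ takes the same value on all triples with $\{x_j,x'_j,x''_j\}=\{1,2,3\}$ for every $j$. Then $b(x)=\prod_j\beta_j(x_j)$ for some functions $\beta_j:\{1,2,3\}\to\F^\times$.
\end{lemma}
\begin{proof}
Fix $j$ and letters $s\neq t$. For a word $x$ indexed by $\cS\setminus\{j\}$, put $\beta(x)=b(x,s)/b(x,t)$. If $x$ and $x'$ differ at every index, the assumption gives $b(x,s)b(x',t)=b(x,t)b(x',s)$, so $\beta(x)=\beta(x')$. For any two words there is a third which differs from both at every index. Hence $\beta$ is constant, and the lemma follows.
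\end{proof}

\subsection{Solving the three-term relations}

\begin{proposition}\label{prop:ratios}
Let $j\in\cS$.

(i) On $\cU$, each $R_j(\chi,i)$ is a function of $y_j$, and these functions determine $y_j$.

(ii) For every $\sigma$-pure $\pi$, there is a value of $y_j$ on $\cU$ at which these functions all take the same values as they do on $\pi$.
\end{proposition}
\begin{proof}
We drop the index $j$ from $z_{j,t}$, $\Delta_j$ and $w_j$. Let $i_s$ be the position of the letter $s$ at $j$. The value of $\varepsilon_j$ plays no role in $r_1,r_2,r_3$. A label with $\varepsilon_l=1$ for all $l\neq j$ is called \emph{special} if $u_l(i_2)=2$ for all $l$, and \emph{good} otherwise. In Steps 1 to 4 we regard the $r_s$ as functions on $\cU$.

\textbf{Step 1.} \emph{Good labels.} Choose $l$ with $u_l(i_2)\neq2$. The label $\chi^{j,1}$ is outer. The switch at $(j,l)$ fixing $i_2$ turns $\chi^{j,0}$ into an outer label. So Proposition \ref{prop:global}(ii) applies to both threads in $r_2$, and gives
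\[
r_2\sim\frac{\phi_j(2,w(2),w(1))}{\phi_j(2,w(2),w(3))}=\frac{z_{w(3)}}{z_{w(1)}} .
\]
By \eqref{eq:product}, the relation \eqref{eq:three} reads $r_1(c_1+c_3r_2)=-c_2$. Since $r_2$ is not constant, $c_2\neq0$. Hence
\begin{equation}\label{eq:good}
r_1\sim z_{w(1)}/\Lambda,\qquad r_3^{-1}\sim z_{w(3)}/\Lambda,
\end{equation}
where $\Lambda$ is a linear combination of $z_{w(1)}$ and $z_{w(3)}$ with both coefficients nonzero.

\textbf{Step 2.} \emph{Special labels.} Here $w(2)=2$. The switch at $(j,j+1)$ fixing $i_1$ gives a good label with the same $w(1)$ and with $w(3)=2$. By Lemma \ref{lem:switch}(i) and Step 1 we get $r_1\sim z_{w(1)}/\Lambda$, where $\Lambda$ is proportional to neither $z_{w(1)}$ nor $z_2$. Fixing $i_3$ instead, we get $r_3^{-1}\sim z_{w(3)}/\Lambda'$, where $\Lambda'$ is proportional to neither $z_{w(3)}$ nor $z_2$.

Since $c_1c_3\neq0$, the relation \eqref{eq:three} forces these two rational functions of $y_j$ to have the same pole. So $\Lambda$ is proportional to $\Lambda'$, and to none of $z_1,z_2,z_3$. It has no zero on $\cU$, because $r_1\Lambda\sim z_{w(1)}$. Therefore $\Lambda$ is proportional to $\Delta$, and
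\begin{equation}\label{eq:special}
r_1\sim z_{w(1)}/\Delta,\qquad r_3^{-1}\sim z_{w(3)}/\Delta,\qquad r_2\sim z_{w(3)}/z_{w(1)} .
\end{equation}
By \eqref{eq:good}, the first of the two good labels just used has $r_3^{-1}\sim z_2/\Delta$.

\textbf{Step 3.} \emph{All $r_s$ are functions of $y_j$.} By \eqref{eq:three} and \eqref{eq:product}, each of $r_1$ and $r_3$ determines all three $r_s$. So by Lemma \ref{lem:switch}(i) the assertion is invariant under switches at $(j,l)$ fixing $i_1$ or $i_3$. It is enough to reach a good or special label by such switches.

Suppose $\varepsilon_l=0$ for some $l\neq j$. If $u_l(i_2)=2$, apply the switch at $(j,l)$ fixing $i_1$. This changes no $\varepsilon_k$, and it moves the letter $2$ at $l$ to position $i_3$. So we may assume that the letter $2$ at $l$ is in position $i_1$ or $i_3$. The switch at $(j,l)$ fixing that position changes $\varepsilon_l$ and no other $\varepsilon_k$. Repeating this proves the assertion. Together with \eqref{eq:special}, it proves (i).

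\textbf{Step 4.} \emph{We have $c_2\neq0$ for every label.} For $l\neq j$, the definitions give
\[
\frac{R_j(\chi^{l,1},i)}{R_j(\chi^{l,0},i)}=\frac{R_l(\chi^{j,1},i)}{R_l(\chi^{j,0},i)} .
\]
By Step 3, the left side is a function of $y_j$ and the right side is a function of $y_l$. So both are constant. Hence, up to $\sim$, the function $r_2$ does not change when we set all $\varepsilon_l$ equal to $1$. By Steps 1 and 2 it is not constant, and so $c_2\neq0$ as in Step 1.

\textbf{Step 5.} \emph{Proof of (ii).} Now let $\pi$ be arbitrary. Since $c_1c_2c_3\neq0$, the relations \eqref{eq:three} and \eqref{eq:product} express each $r_s$ as a M\"obius transform of each other one. By Lemma \ref{lem:switch}, every $R_j(\chi,i)$ is then a M\"obius transform of a single quantity $r$, and these transformations do not depend on $\pi$. We take for $r$ the multiple of $r_1$, for the outer label with all $u_l=\mathrm{id}$, which equals $z_1/\Delta$ on $\cU$.

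Let $z\in\F^3$ be the vector with $\sum_tz_t=0$, $\Delta(z)=1$ and $z_1=r(\pi)$. By Step 2, for each $t$ some $R_j(\chi,i)^{\pm1}$ is a multiple of $z_t/\Delta$ on $\cU$. As $r$ takes infinitely many values on $\cU$, this identifies the corresponding M\"obius transformation. So the value of this $R_j(\chi,i)^{\pm1}$ at $\pi$ is a multiple of $z_t$, and hence $z_t\neq0$. Thus $(z_1:z_2:z_3)$ is a value of $y_j$ on $\cU$. At this value $r$ equals $r(\pi)$, which proves (ii).
\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{thm:main}
(i) For every $\sigma$-pure smooth representation $\pi$ of $G$, there is $g\in\cU$ such that $D(\pi)\cong D(\pi(\brho_g))$. In particular $a_\pi(\chi,i)=\kappa_{\chi,i}\Phi_{\chi,i}(g)^{-1}$ for all outer labels $\chi$.

(ii) For $g,g'\in\cU$, we have $D(\pi(\brho_g))\cong D(\pi(\brho_{g'}))$ if and only if $\brho_g\cong\brho_{g'}$.
\end{theorem}
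\begin{proof}
We first make an observation. Let $\pi$ and $\pi'$ be $\sigma$-pure, with the same $R_j(\chi,i)$ for all $j,\chi,i$. By Proposition \ref{prop:mult}(ii), the ratio $a_\pi(\chi,i)/a_{\pi'}(\chi,i)$ depends only on the thread of position $i$. By assumption it does not change when we change an entry $*$ of this thread. So it is a function $b$ of the word $(u_j(i))_j$ alone. Every triple of words as in Lemma \ref{lem:words} occurs in an outer label. By Proposition \ref{prop:mult}(i) and Lemma \ref{lem:words}, we get $b(x)=\prod_j\beta_j(x_j)$. If moreover $a_\pi=a_{\pi'}$ on outer labels, then $b=1$, and $D(\pi)\cong D(\pi')$ by \eqref{eq:diagram}.

(i) The $y_j$ are independent on $\cU$. So by Proposition \ref{prop:ratios}(ii) there is $g\in\cU$ such that $\pi$ and $\pi(\brho_g)$ have the same $R_j(\chi,i)$. Let $\beta_j$ be as above, and put $d_j=\diag(\beta_j(1),\beta_j(2),\beta_j(3))^{-1}$. The point $dg$ has the same $y_j$ as $g$, hence the same $R_j(\chi,i)$. By \eqref{eq:scale} and Proposition \ref{prop:global}(ii), we have $a_{dg}=a_\pi$ on outer labels. The observation gives $D(\pi)\cong D(\pi(\brho_{dg}))$.

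(ii) The $y_j$ and the $\Phi_{\chi,i}$ are invariant under \eqref{eq:gauge}. So if $\brho_g\cong\brho_{g'}$, the diagrams are isomorphic by the observation.

Conversely, suppose the diagrams are isomorphic. By Proposition \ref{prop:ratios}(i), $g$ and $g'$ have the same $y_j$. So $g'_j\in Bg_jT$ for all $j$. Using \eqref{eq:gauge}, we may assume $g'=dg$ with all $d_j$ diagonal. Then \eqref{eq:scale} gives $\prod_jd_{j,x_j}=1$ for every word $x$. Hence the $d_j$ are scalars with product $1$. We can write $d_j=t_jt_{j+1}^{-1}$ with scalars $t_j$, and so $\brho_g\cong\brho_{g'}$.
\end{proof}

Together with Proposition \ref{prop:global}(i), this proves Theorem \ref{thm:intro-main}.

\subsection{Application to $\GL_2$}\label{ss:GL2}
Recall that $\sigma_2=\bigotimes_j\sL(\lambda_{j,1},\lambda_{j,2})^{[j]}$. Let $D_0(\sigma_2)$ be the largest representation of $\GL_2(\F_q)$ which has socle $\sigma_2$ and contains $\sigma_2$ only once. It is the representation attached in \cite[\S13]{BP} to a nonsplit Galois representation whose only Serre weight is $\sigma_2$.

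For $x\in\{1,2\}^{\cS}$, let $\chi_x$ be the outer label with $u_j(1)=x_j$ and $u_j(3)=3$ for all $j$. Its third component is $\sum_jp^j\lambda_{j,3}$. Fix a smooth character $\nu$ of $L^\times$ extending this character of $\cO_L^\times$. By the first row of the table, $\tau(\chi_x)=\sigma_2\boxtimes\nu$. The pro-$p$ Iwahori invariants of $D_0(\sigma_2)$ are the sum of the $2^f$ characters $(\chi_{x,1},\chi_{x,2})$.

Let $\Pi_2=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$. As in \S\ref{sec:diagrams}, a diagram on $D_0(\sigma_2)$ is given by the matrix entries $a_2(x)\in\F^\times$ of $\Pi_2$. The only condition is that $a_2(x)a_2(3-x)$ does not depend on $x$, so there are $2^{f-1}+1$ parameters. By \cite[Thm.~9.8]{BP} and twisting, each of these diagrams occurs in an admissible representation of $\GL_2(L)$ which has a central character and $\GL_2(\cO_L)$-socle $\sigma_2$. Let $\overline P$ be the parabolic subgroup opposite to $P$.

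\begin{theorem}\label{thm:GL2}
(i) There are constants $\kappa_x\in\F^\times$ with the following property. Let $\pi_2$ be a smooth representation of $\GL_2(L)$ containing the diagram with parameters $a_2(x)$. If $\Ind_{\overline P(L)}^G(\pi_2\boxtimes\nu)$ embeds in a $\sigma$-pure representation, then
\[
a_2(x)=\kappa_x\prod_j\beta_j(x_j)
\]
for some functions $\beta_j:\{1,2\}\to\F^\times$. These diagrams form a family of dimension $f+1$.

(ii) Assume $f\geq3$. There is an admissible representation of $G$, with a central character and with $K$-socle $\sigma$, which does not embed in any smooth representation of $G$ that has $K$-socle $\sigma$ and is injective over $K/Z_1$. Here $Z_1$ is the center of $K_1$.
\end{theorem}
\begin{proof}
(i) Let $\pi$ be $\sigma$-pure and contain the induced representation. Put $N_0=N(\cO_L)$. For $v\in\pi_2\boxtimes\nu$, let $F_v\in\pi$ be the function supported on $\overline P(L)N_0$ with value $v$ on $N_0$. The map $v\mapsto F_v$ embeds $D_0(\sigma_2)\boxtimes\nu$ in $\pi$ as a representation of $P^{(3)}$. So, up to $\sim$, the maps $\iota_{\chi_x}$ correspond to the identifications which define the $a_2(x)$.

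Let $s$ be the permutation matrix of $(23)$. Then $s\Pi=\diag(\Pi_2,1)$. This element conjugates $N_0$ onto a subgroup of index $q$, and a comparison of supports gives
\[
F_{\Pi_2v}=\sum_{c\in\F_q}(1+[c]E_{23})\,s\,\Pi F_v .
\]
The operator $\sum_c(1+[c]E_{23})s:\pi^{\Pi\chi_x}\to\pi^{\chi_{3-x}}$ is induced by a fixed map between principal series of $\Gamma$. It is nonzero by the formula above, so it is $\sim\iota_{\chi_{3-x}}^{-1}\circ\iota_{\Pi\chi_x}$. Therefore $a_2(x)\sim a_\pi(\chi_x,1)$.

By Theorem \ref{thm:main}(i) there is $g\in\cU$ such that
\[
a_2(x)\sim\prod_j\phi_j(x_j,x_{j+1})^{-1},
\]
where $\phi_j(1,t)=\phi_j(1,t,1)$ and $\phi_j(2,t)=\phi_j(2,t,3)$. The definitions give $\phi_j(1,1)\phi_j(2,2)=\phi_j(1,2)\phi_j(2,1)$. So $\phi_j(s,t)$ is the product of a function of $s$ and a function of $t$, and the formula for $a_2$ follows. The functions $\prod_j\beta_j(x_j)$ form a torus of dimension $f+1$.

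(ii) Since $2^{f-1}+1>f+1$, we can choose a diagram outside this family. Let $\pi_2$ be an admissible representation containing it, with a central character and with socle $\sigma_2$. Put $\pi'=\Ind_{\overline P(L)}^G(\pi_2\boxtimes\nu)$, which is admissible. For a Serre weight $\tau$, Frobenius reciprocity gives
\[
\Hom_K(\tau,\pi')=\Hom_{M(\cO_L)}(\tau^{N(\F_q)},\pi_2\boxtimes\nu).
\]
This is nonzero only if $\tau^{I_1}$ has the same character as $\sigma^{I_1}$. That character is regular, so $\tau\cong\sigma$, and the space is then a line. Hence $\soc_K\pi'\cong\sigma$.

A representation of $G$ with $K$-socle $\sigma$ which is injective over $K/Z_1$ satisfies (b), by the inflation--restriction sequence for $Z_1$. So it is $\sigma$-pure, and by (i) it cannot contain $\pi'$.
\end{proof}

\begin{thebibliography}{LLHLM24}

\bibitem[Br03]{Br03} C.~Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Q_p)$. I}, Compositio Math. \textbf{138} (2003).

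\bibitem[BD]{BD} C.~Breuil and F.~Diamond, \emph{Formes modulaires de Hilbert modulo $p$ et valeurs d'extensions entre caract\`eres galoisiens}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem[BHHMS]{BHHMS} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra and B.~Schraen, \emph{Gelfand--Kirillov dimension and mod $p$ cohomology for $\GL_2$}, Invent. Math. \textbf{234} (2023).

\bibitem[BP]{BP} C.~Breuil and V.~Pa\v{s}k\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem[CEGGPS]{CEGGPS} A.~Caraiani, M.~Emerton, T.~Gee, D.~Geraghty, V.~Pa\v{s}k\=unas and S.~W.~Shin, \emph{Patching and the $p$-adic local Langlands correspondence}, Camb. J. Math. \textbf{4} (2016).

\bibitem[DL]{DL} A.~Dotto and D.~Le, \emph{Diagrams in the mod $p$ cohomology of Shimura curves}, Compos. Math. \textbf{157} (2021).

\bibitem[En]{En} J.~Enns, \emph{On mod $p$ local-global compatibility for unramified $\GL_3$}, preprint.

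\bibitem[FLLMR]{FLLMR} Z.~Feng, H.~Lee, R.~Li, V.~McDonald and N.~Reddy, \emph{Non-admissibility of some universal supersingular representations}, arXiv:2605.17836.

\bibitem[HLM]{HLM} F.~Herzig, D.~Le and S.~Morra, \emph{On mod $p$ local-global compatibility for $\GL_3$ in the ordinary case}, Compos. Math. \textbf{153} (2017).

\bibitem[HW]{HW} Y.~Hu and H.~Wang, \emph{On the mod $p$ cohomology for $\GL_2$: the non-semisimple case}, arXiv:2009.09640.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Math. Surveys Monogr. \textbf{107}, Amer. Math. Soc., 2003.

\bibitem[LLHLM20]{LLHLM20} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Serre weights and Breuil's lattice conjecture in dimension three}, Forum Math. Pi \textbf{8} (2020).

\bibitem[LLHLM23]{LLHLM23} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. \textbf{231} (2023).

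\bibitem[LLHLM24]{LLHLM24} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Serre weights for three-dimensional wildly ramified Galois representations}, arXiv:2202.03303.

\bibitem[LLMPQ]{LLMPQ} D.~Le, B.~V.~Le Hung, S.~Morra, C.~Park and Z.~Qian, \emph{Moduli of Fontaine--Laffaille representations and a mod-$p$ local-global compatibility result}, arXiv:2109.02720.

\bibitem[LS]{LS} D.~Le and M.~Singh, \emph{On the existence of nonadmissible irreducible smooth representations of $p$-adic $\GL_n$}, arXiv:2611.05552.

\bibitem[LN]{LN} Z.~Lin and D.~K.~Nakano, \emph{Complexity for modules over finite Chevalley groups and classical Lie algebras}, Invent. Math. \textbf{138} (1999).

\bibitem[PQ]{PQ} C.~Park and Z.~Qian, \emph{On mod $p$ local-global compatibility for $\GL_n(\Q_p)$ in the ordinary case}, arXiv:1712.03799.

\end{thebibliography}

\end{document}
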